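\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\title{On Colouring Graphs With Nearly Balanced Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{obs}[equation]{Observation}
\numberwithin{equation}{section}

\newcommand{\io}{\overleftrightarrow{\chi}}
\newcommand{\mad}{\operatorname{mad}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\out}{\operatorname{out}}

\begin{document}
\begin{abstract}
We prove that every graph $G$ has an orientation in which out-degree minus in-degree is a proper colouring of $G$ and has absolute value at most $238\chi(G)$ at every vertex. This is best possible up to the constant. For planar graphs we obtain the bound $21$, which proves a conjecture of Dehghan.
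\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple. We write $d(v)$ for the degree of a vertex $v$, and $\Delta(G)$ and $\chi(G)$ for the maximum degree and chromatic number of $G$. In an orientation of $G$, the out-degree and in-degree of $v$ are $d^{+}(v)$ and $d^{-}(v)$, and the \textit{imbalance} of $v$ is
\[\beta(v) = d^{+}(v) - d^{-}(v).\]
An orientation is \textit{balanced} if $|\beta(v)| \leq 1$ for all $v$. By Euler's theorem, every graph has a balanced orientation. An orientation is \textit{in-out-proper} if adjacent vertices have different imbalances. Borowiecki, Grytczuk and Pil\'sniak showed that these also always exist.

\begin{thm}[\cite{BGP}]
Every graph has an in-out-proper orientation.
\end{thm}

How close can one orientation come to having both properties? Dehghan \cite{Dehghan} defined the \textit{in-out-proper orientation number} $\io(G)$ as the least $c$ such that $G$ has an in-out-proper orientation with $|\beta(v)| \leq c$ for all $v$. The imbalances of such an orientation form a proper colouring with at most $2c+1$ colours, so
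\[\frac{\chi(G)-1}{2} \leq \io(G) \leq \Delta(G).\]
Dehghan studied subcubic graphs and regular graphs, and removed the dependence on $\Delta(G)$ for trees.

\begin{thm}[\cite{Dehghan}]
Every tree $T$ satisfies $\io(T) \leq 3$, and this is sharp.
\end{thm}

He proposed that a constant bound holds much more widely.

\begin{conj}[\cite{Dehghan}]
\label{conj}
There is a constant $c$ such that $\io(G) \leq c$ for every planar graph $G$.
\end{conj}

More is known when vertices are coloured by their out-degrees. The \textit{proper orientation number} $\vec{\chi}(G)$ is the least maximum out-degree of an orientation in which adjacent vertices have different out-degrees. It is governed by the \textit{maximum average degree} $\mad(G)$, the largest average degree of a subgraph of $G$, because of the following theorem.

\begin{thm}[Hakimi's Theorem \cite{Hakimi}]
\label{hakimi}
For an integer $k$, a graph $G$ can be oriented with all out-degrees at most $k$ exactly when $\mad(G) \leq 2k$.
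\end{thm}

Chen, Mohar and Wu proved that making the out-degrees into a colouring costs only a function of the chromatic number.

\begin{thm}[\cite{CMW}]
\label{cmw}
If $G$ has chromatic number $r$, then $\vec{\chi}(G) \leq \frac{1}{2}\mad(G) + O\bigl(\frac{r\log r}{\log\log r}\bigr)$. If $G$ is planar, then $\vec{\chi}(G) \leq 14$.
\end{thm}

Wang, Wang and Yu \cite{WWY} recently improved the bound for $r=3$ and gave lower bounds for general $r$. These results do not bound $\io(G)$, as a vertex with large degree and small out-degree is very unbalanced. We know of no earlier bound on $\io(G)$ for all planar graphs, or in terms of $\chi(G)$ alone.

Our main theorem shows that, in contrast with $\vec{\chi}(G)$, the parameter $\io(G)$ needs no density term at all. The chromatic number determines it up to a constant factor.

\begin{thm}
\label{main}
Every graph $G$ satisfies $\io(G) \leq 238\chi(G)$.
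\end{thm}

With Zuckerman's theorem on the chromatic number \cite{Zuckerman}, it follows that for every $\varepsilon>0$ it is NP-hard to approximate $\io(G)$ within a factor $|V(G)|^{1-\varepsilon}$. Theorem \ref{main} also implies Conjecture \ref{conj}, but for sparse graphs we can give a much better constant.

\begin{thm}
\label{sparse}
Let $k$ and $r$ be positive integers. If $G$ is $r$-colourable and $\mad(G) \leq 2k$, then $\io(G) \leq 4k + 2r + 2\lceil r/2 \rceil - 3$.
\end{thm}

Planar graphs have maximum average degree less than $6$ and are $4$-colourable \cite{RSST}. Taking $k=3$ and $r=4$ gives:

\begin{cor}
Conjecture \ref{conj} is true with $c = 21$.
\end{cor}

We do not expect the constants $238$ and $21$ to be optimal.

Part of our method resembles the work of Grout and Moore \cite{GM} on decomposing graphs into pseudoforests, which builds on \cite{FLSY,JY}. One chooses an orientation subject to an ordered list of extremal conditions and explores along directed paths from a root where something is wrong. The absence of an improving flip then makes the explored subgraph fail a count. A similar scheme appears in Lemmas \ref{windows} and \ref{finish}. Two other sources are essential. Lemma \ref{windows} is an orientation counterpart of the theorem of Addario-Berry, Dalal and Reed \cite{ADR} on subgraphs whose degrees lie in two windows, and its first half adapts their argument. From Chen, Mohar and Wu \cite{CMW} we take the idea of assigning values from the top down while tracking the largest value still available to each vertex. The sweep in Observation \ref{sweep}, and the pairing of an extremal independent set with a Hall-type matching, are also theirs.

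Section 2 proves Theorems \ref{main} and \ref{sparse}. In outline, the proof of Theorem \ref{main} runs as follows. We split $G$ into a core of large minimum degree and a degenerate remainder. Vertices with many edges outside the core, called hubs, are given large positive imbalances that encode their colours. The other vertices of the remainder have bounded degree, so their imbalances are automatically small, and we colour them from the top down, staying below the values of the hubs. The imbalances in a graph sum to zero, so some core vertices may have to be negative. We therefore reserve one negative value for each core vertex that is not a hub, and its neighbours of bounded degree avoid that value by spending the edge that joins them to it. The core is oriented last, so that each of its vertices gets either a large positive value or exactly its reserved value.

\section{Colouring graphs with nearly balanced orientations}

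The proof has four parts. First we use flips to orient the core. Next we set up the procedure which colours the vertices of bounded degree. Then we prove two lemmas guaranteeing that this procedure succeeds. Finally we assemble the orientations.

\subsection{The flip operation}
To \textit{flip} an arc or a directed path is to reverse its arcs. Note that $\beta(v) \equiv d(v) \pmod 2$ in every orientation. We use the next observation without further mention.

\begin{obs}
Flipping a directed path from $u$ to $v \neq u$ lowers $\beta(u)$ by $2$, raises $\beta(v)$ by $2$, and changes no other imbalance. If no arc enters a set $S$, then exactly $\sum_{v \in S}\beta(v)$ arcs leave $S$.
\end{obs}

The following lemma offers a vertex of large degree two options. It will matter that the negative option is a single value.

\begin{lemma}
\label{windows}
Let $H$ be a graph and $A \subseteq V(H)$. Suppose every vertex $v$ has an integer $a_v \geq -1$, and every $v \in A$ has an integer $b_v \geq 0$, each with the same parity as $d(v)$. Let $a = \max_v a_v$, and suppose that
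\begin{enumerate}[(i)]
\item $a_v \leq 0$ for all $v \notin A$, and
\item $b_v \geq a$ and $d(v) \geq 2a_v + b_v$ for all $v \in A$.
\end{enumerate}
Then $H$ has an orientation in which every vertex $v$ either has $\beta(v) \in \{a_v-2,a_v,a_v+2\}$, or lies in $A$ and has $\beta(v) = -b_v$.
\end{lemma}

\begin{proof}
Given $N \subseteq A$, put $\lambda(v) = -b_v-2$ for $v \in N$ and $\lambda(v) = a_v$ for $v \notin N$. Call a set $N$ together with an orientation \textit{admissible} if $\beta(v) \leq \lambda(v)+2$ for all $v$. The empty set with a balanced orientation is admissible. We pick an admissible pair subject to the following conditions, in order:
\begin{enumerate}
\item the residue $\rho = \sum_{v} \max\{\lambda(v)-\beta(v),0\}$ is minimum,
\item $|N|$ is maximum.
\end{enumerate}

We first show that $\rho = 0$. If not, choose a root $x$ with $\beta(x) < \lambda(x)$. By parity, $\beta(x) \leq \lambda(x)-2$. Let $S$ be the set of vertices, including $x$, which have a directed path to $x$. No arc enters $S$.

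\textbf{Claim 1:} $\beta(v) \leq \lambda(v)$ for all $v \in S$.

Otherwise $\beta(v) = \lambda(v)+2$ by parity. Flipping a directed path from $v$ to $x$ keeps the pair admissible and lowers $\rho$, a contradiction.

\textbf{Claim 2:} Every $v \in S \cap (A \setminus N)$ is the tail of at least $a_v$ arcs leaving $S$.

Let $m = (\beta(v)+b_v)/2$, and suppose that $v$ has at least $m$ out-neighbours in $S$. Flip $\max\{m,0\}$ arcs from $v$ to vertices of $S$, and add $v$ to $N$. The new imbalance of $v$ is the smaller of $-b_v$ and its old imbalance, and $\lambda(v)$ has dropped to $-b_v-2$. So $v$ satisfies the admissibility condition, and its contribution to $\rho$ has not grown. Since $H$ is simple, every other imbalance is unchanged or rises by $2$, and those that rise are in $S$. By Claim 1 the new pair is admissible. It has no larger residue and a larger set $N$, a contradiction.

Thus $v$ has fewer than $m$ out-neighbours in $S$. Its out-degree is $(d(v)+\beta(v))/2$, so more than $(d(v)-b_v)/2 \geq a_v$ of its arcs leave $S$. This proves Claim 2.

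Now count the arcs leaving $S$. Since $\lambda(v) \leq 0$ for $v \notin A \setminus N$, Claim 1 and the choice of $x$ show that their number is
\[\sum_{v \in S}\beta(v) < \sum_{v \in S}\lambda(v) \leq \sum_{v \in S \cap (A \setminus N)} a_v.\]
This contradicts Claim 2. Hence $\rho = 0$, and $\beta(v) \in \{\lambda(v),\lambda(v)+2\}$ for all $v$.

It remains to correct the set $N'$ of vertices $v \in N$ with $\beta(v) = -b_v-2$. Take the usual decomposition of the arcs into directed cycles and directed paths, in which each vertex $v$ is the start of $\max\{\beta(v),0\}$ paths and the end of $\max\{-\beta(v),0\}$ paths. Each $v \in N'$ is the end of $b_v+2 \geq a+2$ paths. No path starts in $N$, and no vertex is the start of more than $a+2$ paths. By Hall's theorem, we can choose one path ending at each vertex of $N'$ so that the chosen paths have distinct starts. Flip these paths. Now $\beta(v) = -b_v$ for all $v \in N$, and every other imbalance is unchanged or has dropped by $2$.
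\end{proof}

\subsection{Orienting one level at a time}
For the rest of the paper, $G$ is a graph with a fixed proper colouring whose classes are $V_1,\ldots,V_r$. The \textit{height} of a vertex $v$ in an orientation is
\[\lfloor \beta(v)/2 \rfloor = d^{+}(v) - \lceil d(v)/2 \rceil.\]
Vertices with different heights have different imbalances, so it suffices to make the heights a proper colouring.

\begin{definition}
A \textit{position} consists of an integer $\ell$, called the \textit{level}, disjoint sets $U$ of \textit{active} vertices and $A$ of \textit{anchors}, a \textit{reserved value} $s(z) \leq \ell$ for each anchor $z$, and an orientation of all edges of $G$ except those joining $U$ to $U \cup A$. The excepted edges are \textit{open}.

A \textit{completion} of the position is an orientation of the open edges in which all active vertices have height at most $\ell$, adjacent active vertices have different heights, and no active neighbour of an anchor $z$ has height $s(z)$.
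\end{definition}

A completion places no condition on the heights of the anchors themselves. For an active vertex $v$, let $\lo(v)$ be the height obtained by directing all its open edges towards $v$, and $\hi(v)$ the height obtained by directing them all away from $v$. Then $v$ has exactly $\hi(v)-\lo(v)$ open edges. The \textit{excess} of $v$ is $\ex(v) = \hi(v)-\ell$. We call $v$ \textit{heavy}, \textit{tight} or \textit{light} according as its excess is positive, zero or negative.

\begin{definition}
An anchor $z$ is \textit{due} if $s(z) = \ell$. To play a \textit{round}, choose an independent set $I \subseteq U$ containing no neighbour of a due anchor. Orient the open edges meeting $I$ so that every vertex of $I$ has height $\ell$, and direct every open edge at a due anchor away from that anchor. Then delete $I$ from $U$, delete the due anchors from $A$, and lower the level by one.
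\end{definition}

If the position after a round has a completion, then so does the position before it.

Suppose $v$ stays active and one of its open edges is oriented. If the edge is directed towards $v$, we say that it \textit{serves} $v$. In that case $\hi(v)$ drops by one and $\lo(v)$ is unchanged. Otherwise $\lo(v)$ rises by one and $\hi(v)$ is unchanged. In particular, a light vertex is not heavy after the next round, and neither is a tight vertex which is served in that round.

Our first rounds are guided by a fixed orientation $D$ of the open edges. Let $\out_D(v)$ be the number of currently open edges which leave $v$ in $D$, and put
\[h_D(v) = \lo(v) + \out_D(v).\]
This is the height of $v$ if all open edges are oriented as in $D$. A round with no due anchor \textit{follows $D$} if every edge it directs towards $I$ has that direction in $D$. Such a round does not increase $h_D(v)$ for any vertex $v$ that stays active. If $h_D(u) \leq \ell \leq \hi(u)$, then $u$ can be given height $\ell$ while following $D$, by flipping $\ell-h_D(u)$ of the open arcs that enter $u$ in $D$.

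\begin{obs}
\label{sweep}
Consider a position at level $L$ in which every reserved value is at most $L-r$, and $h_D(v) \leq L-r+1$ for every active $v$. Then we can play $r$ rounds following $D$ so that $I \subseteq V_j$ in the $j$th round, and afterwards every active $v \in V_j$ has $\hi(v) \leq L-j$.
\end{obs}

\begin{proof}
The $j$th round has level $L-j+1$ and no due anchor. Let $I$ consist of all heavy and tight vertices of $V_j$. The remaining active vertices of $V_j$ have $\hi(v) \leq L-j$, and $\hi(v)$ never increases.
\end{proof}

\subsection{Key lemmas}
A heavy vertex is in danger because its neighbours may force it above the current level. To control this, we charge it in advance for its edges to other heavy vertices and to anchors.

\begin{definition}
A \textit{plan} for a position gives each heavy vertex $v$ a positive integer \textit{rank} $w(v)$, and declares some of the edges between heavy vertices to be \textit{shared}. Every other edge between heavy vertices must have ends of different ranks. Edges are charged as follows:
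\begin{itemize}
\item a shared edge charges $1$ to each end,
\item any other edge between heavy vertices charges $2$ to its end of lower rank,
\item an edge between a heavy vertex and an anchor charges $1$ to the heavy vertex.
\end{itemize}
We write $c(v)$ for the total charge on a heavy vertex $v$.
\end{definition}

\begin{lemma}
\label{finish}
A position at level $\ell$ has a completion if it has a plan in which every heavy vertex $v$ satisfies
\begin{equation}
\label{budget}
\lo(v) + \hi(v) + c(v) \leq 2\ell - r + 2.
\end{equation}
\end{lemma}

\begin{proof}
A heavy vertex has $\hi(v) \geq \ell+1$, so \eqref{budget} gives
\begin{equation}
\label{room}
\ell - \lo(v) \geq c(v) + r - 1.
\end{equation}
Hence $\lo(v) \leq \ell$ for every active vertex, heavy or not. As $\lo(v) \geq -d(v)$, a position satisfying the hypothesis has no active vertices once $\ell < -\Delta(G)$, and then it is already complete. So it suffices to play one round after which the hypothesis still holds.

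Let $X$ be the set of heavy and tight vertices which have no due anchor as a neighbour. Give the tight vertices rank $0$. Consider pairs $(I,M)$ where $I \subseteq X$ is independent and $M$ is a set of edges between $I$ and $X \setminus I$. We require that each vertex of $X \setminus I$ meets at most one edge of $M$, and that each vertex of $I$ is joined by $M$ to at most one vertex of each colour class. Pick such a pair subject to the following conditions, in order:
\begin{enumerate}
\item $|I|$ is maximum,
\item the sum of the ranks in $I$ is maximum,
\item $|M|$ is maximum.
\end{enumerate}

\textbf{Claim 1:} Every vertex of $X \setminus I$ meets an edge of $M$.

Suppose a root $x \in (X \setminus I) \cap V_j$ does not. Form an auxiliary digraph from the edges between $I$ and $(X \setminus I) \cap V_j$, directing the edges of $M$ away from $I$ and the others towards $I$. Let $S$ be the set of vertices reachable from $x$. If some $u \in S \cap I$ is not joined by $M$ to $V_j$, flip a directed path from $x$ to $u$. That is, exchange its edges in $M$ for its edges outside $M$. This gives a valid pair with larger $|M|$, a contradiction.

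So $M$ joins the vertices of $S \cap I$ to distinct vertices of $S \setminus I$, none of which is $x$. Thus $|S \setminus I| > |S \cap I|$. Every neighbour in $I$ of a vertex $y \in S \setminus I$ lies in $S$, since it is either an out-neighbour of $y$ or the only vertex from which $y$ can be entered. As $S \setminus I \subseteq V_j$, the set $(I \setminus S) \cup (S \setminus I)$ is independent. It is larger than $I$, a contradiction.

\textbf{Claim 2:} If $v \in X \setminus I$ has exactly one neighbour $u$ in $I$, then $w(u) \geq w(v)$.

Otherwise replacing $u$ by $v$ keeps $|I|$ and increases the sum of the ranks.

We now play a round with the set $I$. At a tight vertex of $I$, direct all open edges outwards. At a heavy vertex $u \in I$, we must direct exactly $\ell-\lo(u)$ open edges outwards, and there are more open edges than this. The vertex $u$ meets at most $r-1$ edges of $M$, and at most $c(u)$ edges give it a positive charge. By \eqref{room}, we may include all of these among the outward edges, and we do so.

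Every tight vertex outside $I$ is served, either from a due anchor or, by Claim 1, along an edge of $M$. So no vertex becomes heavy, and the old plan restricts to a plan for the new position.

Let $v$ be heavy in the new position. The right side of \eqref{budget} has dropped by $2$, so we must show that $\Phi(v) = \lo(v)+\hi(v)+c(v)$ has dropped by at least $2$. No charge has increased. An edge $uv$ oriented in this round no longer charges $v$, and its effect depends on its old charge to $v$.
\begin{enumerate}[(a)]
\item If the charge was $0$, then $u$ was tight or was charged $2$ by this edge. Either way $w(u)<w(v)$ and the edge serves $v$. It lowers $\Phi(v)$ by $1$.
\item If the charge was $1$, then the edge was shared or $u$ was a due anchor. Either way the edge serves $v$. It lowers $\Phi(v)$ by $2$.
\item If the charge was $2$, the edge lowers $\Phi(v)$ by $3$ if it serves $v$, and by $1$ otherwise.
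\end{enumerate}
We are therefore done if $v$ is adjacent to a due anchor or has two neighbours in $I$. In the remaining case $v \in X \setminus I$, and by Claim 1 it has exactly one neighbour $u \in I$, with $uv \in M$. This edge serves $v$, and by Claim 2 it is not of type (a). So it lowers $\Phi(v)$ by at least $2$.
\end{proof}

If the heavy vertices induce a dense graph, their charges are too large for Lemma \ref{finish}. However, a vertex with many heavy neighbours can pass its excess to them without making any new vertex heavy. The next lemma uses this to reduce the charges in a further $r$ rounds.

\begin{lemma}
\label{twosweeps}
Let $r \geq 2$, and consider a position at level $6r$ in which all reserved values are negative. If some orientation $D$ of the open edges has $h_D(v) \leq 0$ for every active $v$, then the position has a completion.
\end{lemma}

\begin{proof}
Play the rounds of Observation \ref{sweep}. The level is now $5r$, and every active $v \in V_j$ has $\hi(v) \leq 6r-j$.

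Call an open edge \textit{costly} for a heavy vertex $v$ if it enters $v$ in $D$ and its other end is heavy or an anchor. For $j = 1,\ldots,r$, play the following round at level $5r-j+1$, where no anchor is due. Let $J$ be the set of heavy vertices $v \in V_j$ with at least $\ex(v)$ costly edges. Form $I$ by adding to $J$ a maximal independent set of tight vertices that have no neighbour in $J$. At each $v \in J$, direct exactly $\ex(v)$ costly edges towards $v$. Direct all other open edges meeting $I$ away from $I$. This gives every vertex of $I$ the correct height, and the round follows $D$.

Every tight vertex outside $I$ has a neighbour in $I$. The edge between them is not costly, so it serves that vertex. Hence no vertex becomes heavy during these rounds, and no vertex gains a costly edge. In the $j$th round, a heavy vertex of $V_j$ has excess at most $(6r-j)-(5r-j+1) = r-1$. If it is not in $J$, it therefore has at most $r-2$ costly edges.

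After these rounds the level is $4r$, and every heavy vertex has at most $r-2$ costly edges. Take a plan in which all edges between heavy vertices are shared. An edge charging $v$ either leaves $v$ in $D$ or is costly for $v$, so $c(v) \leq \out_D(v)+r-2$. Thus
\[\lo(v)+\hi(v)+c(v) \leq h_D(v) + \hi(v) + r-2 \leq 7r-3 < 2(4r)-r+2,\]
and Lemma \ref{finish} applies.
\end{proof}

\subsection{Putting the pieces together}
We begin with sparse graphs, where no anchors are needed.

\begin{proof}[Proof of Theorem \ref{sparse}]
Put $\ell_0 = k+\lceil r/2 \rceil-1$ and $L = \ell_0+r$. By Theorem \ref{hakimi}, $G$ has an orientation $D$ with all out-degrees at most $k$. Call a vertex a \textit{hub} if its degree is at least $2(L+k)$. The \textit{target} of a hub in $V_j$ is $L-j+1$. In $D$, every hub has negative height.

While some hub has height below its target, flip an arc of $D$ that enters this hub and has not yet been flipped. Such an arc exists: if all arcs entering a hub $v$ in $D$ had been flipped, its height would be at least $d(v)-k-\lceil d(v)/2 \rceil \geq L$. No arc is flipped twice and no hub passes its target, so the process ends with every hub at its target. The height of any other vertex has not increased.

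Keep the orientation of the edges meeting hubs, and make all other vertices active. This is a position at level $L$ with no anchors, in which
\[h_D(v) \leq k-\lceil d(v)/2 \rceil\]
for every active $v$. Since $k \leq \ell_0$, we may play the rounds of Observation \ref{sweep}. They preserve this inequality and end at level $\ell_0$.

Restrict $D$ to the heavy vertices, and repeatedly remove the arcs of a directed cycle until no directed cycle is left. Declare the removed edges shared, and choose ranks that increase along the remaining arcs. A heavy vertex has as many removed arcs entering it as leaving it. Its charge is therefore twice its out-degree among the heavy vertices, which is at most $2\out_D(v)$. Hence
\begin{align*}
\lo(v)+\hi(v)+c(v) &\leq 2h_D(v) + \hi(v)-\lo(v) \\
&\leq 2k - 2\lceil d(v)/2 \rceil + d(v) \\
&\leq 2k \leq 2\ell_0-r+2.
\end{align*}
By Lemma \ref{finish}, there is a completion.

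In the resulting orientation, for each $j \in \{1,\ldots,r\}$ the vertices of height $L-j+1$ all lie in $V_j$. The remaining vertices have height at most $\ell_0$ and are properly coloured by their heights. So the orientation is in-out-proper. A hub has imbalance between $0$ and $2L+1$, and every other vertex has degree at most $2(L+k)-1$. Since $k \geq 1$, we conclude that
\[\io(G) \leq 2(L+k)-1 = 4k+2r+2\lceil r/2 \rceil-3. \qedhere\]
\end{proof}

We now turn to arbitrary graphs.

\begin{proof}[Proof of Theorem \ref{main}]
Let $r = \chi(G)$. We may assume $r \geq 2$. For $v \in V_j$, define
\[t(v) = 6r+3j-1 \qquad \text{and} \qquad s(v) = -27r-j.\]
Let $\tau(v)$ and $\mu(v)$ be the imbalances at which $v$ has height $t(v)$ and $s(v)$, respectively. That is, $\tau(v) = 2t(v)+\pi(v)$ and $\mu(v) = 2s(v)+\pi(v)$, where $\pi(v) \in \{0,1\}$ is the parity of $d(v)$. Then
\begin{equation}
\label{ranges}
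1 < \tau(v) < 18r \qquad \text{and} \qquad 54r < -\mu(v) \leq 56r.
\end{equation}

Repeatedly delete from $G$ a vertex with fewer than $110r$ remaining neighbours, and let $Z$ be the set of vertices left at the end. The \textit{core} $H = G[Z]$ is empty or has minimum degree at least $110r$. Order $V(G)$ by listing $Z$ first, followed by the deleted vertices in reverse order of deletion. Every vertex outside $Z$ has fewer than $110r$ earlier neighbours.

Let $G' = G-E(H)$, and write $d'$ and $\beta'$ for degree and imbalance in $G'$. Outside $Z$, these agree with $d$ and $\beta$. We divide the vertices into three types.
\begin{itemize}
\item A \textit{hub} is a vertex $v \in Z$ with $d'(v) \geq \tau(v)$, or a vertex $v \notin Z$ with $d(v) \geq 238r$.
\item The other vertices of $Z$ form the set $A$ of anchors.
\item The other vertices outside $Z$ are \textit{small}.
\end{itemize}

\textbf{Step 1:} The hubs.

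Start with a balanced orientation of $G'$, and treat the hubs in order. At a hub $v$, flip arcs entering $v$ from later vertices, one at a time, until $\beta'(v) \geq \tau(v)$.

This is possible. If $v \in Z$, all its edges in $G'$ go to later vertices, so flipping every such arc would give $\beta'(v) = d'(v) \geq \tau(v)$. If $v \notin Z$, flipping every such arc would give $\beta'(v) > d(v)-220r \geq 18r > \tau(v)$.

Before its turn, $v$ has $\beta'(v) \leq 1$, because earlier flips can only lower its imbalance. After its turn, no edge at $v$ is changed. So at the end of this step every hub has $\beta'(v) \in \{\tau(v),\tau(v)+1\}$. By parity, a hub outside $Z$ has $\beta(v) = \tau(v)$. The imbalance of a small vertex has not increased, so its height is at most $0$.

\textbf{Step 2:} The small vertices.

Orient $H$ arbitrarily for the moment; this does not affect the small vertices. Form the position at level $6r$ whose active vertices are the small vertices and whose anchors are the vertices $z \in A$, with reserved values $s(z)$. Let $D$ be the orientation that the open edges had after Step 1. Then $h_D(v) \leq 0$ for every active $v$, so Lemma \ref{twosweeps} gives a completion. This fixes the orientation of $G'$. No edge at a hub was open, so the conclusions of Step 1 about hubs still hold.

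\textbf{Step 3:} The core.

For $z \in Z$ put $a_z = \tau(z)-\beta'(z)$, and for $z \in A$ put $b_z = \beta'(z)-\mu(z)$. These numbers have the parity of $d(z)-d'(z) = d_H(z)$. If $z$ is a hub, then $a_z \in \{-1,0\}$. If $z \in A$, then $|\beta'(z)| \leq d'(z) < \tau(z)$, whatever happened in Step 2. By \eqref{ranges}, every $z \in A$ therefore satisfies
\[0 < a_z < 36r < b_z\]
and
\[2a_z+b_z = 2\tau(z)-\beta'(z)-\mu(z) < 54r+56r \leq d_H(z).\]
If $H$ is nonempty, we may thus apply Lemma \ref{windows} to it. Replace the temporary orientation of $H$ by the one that the lemma provides. In $G$, each $z \in Z$ now has $\beta(z) \in \{\tau(z)-2,\tau(z),\tau(z)+2\}$, or else lies in $A$ and has $\beta(z) = \mu(z)$.

We check that the heights form a proper colouring. Call a vertex $v$ that is not small \textit{high} if its height is within $1$ of $t(v)$, and \textit{low} otherwise. A low vertex $z$ is an anchor of height $s(z)<0$. A high vertex of $V_j$ has height in
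\[\{6r+3j-2,\ 6r+3j-1,\ 6r+3j\}.\]
These sets are disjoint for different $j$, and all their elements exceed $6r$. Low vertices and small vertices have height at most $6r$. So a high vertex differs in height from all its neighbours. Adjacent low vertices lie in different colour classes, so they have different heights. By the definition of a completion, a small vertex differs in height from its small neighbours and from its low neighbours. Hence the orientation is in-out-proper.

Finally, high and low vertices have $|\beta(v)| \leq 56r$ by \eqref{ranges}, and small vertices have $|\beta(v)| \leq d(v) < 238r$. Therefore $\io(G) \leq 238r$.
\end{proof}

\end{document}
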